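\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\DeclareMathOperator{\Clip}{Clip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\title{Exact Minimax Rates for Nonparametric Regression\\ under Poisoning Attack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax risk of estimating a $\beta$-H\"older regression function when an attacker who sees the data replaces $q$ of the $N$ samples. The result covers every $q$, every $\ell_p$ loss with $1\le p\le\infty$, and noise ranging from sub-Gaussian to infinite variance. For $\beta\le1$ it holds separately for each design distribution on $\R^d$, with no assumption on that distribution. For $\beta>1$ it holds under a mild design condition, and we show that the formula is false without one. The rate is attained by local Huber fits followed by a clipping recursion, which needs neither $q$ nor the design distribution. As a special case we close the logarithmic gap left by Zhao and Wan for Lipschitz functions and sub-exponential noise. Their lower bound on the mean squared error is sharp if the noise is independent of the covariate. If it is not, then $q/N$ must be replaced by $(q/N)\ln(eN/q)$.
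\end{abstract}

\section{Introduction}
A nonparametric estimate at a point rests on a small number of nearby samples. An attacker who may rewrite $q$ of the $N$ training samples can therefore take over a neighborhood of that point, even when $\epsilon=q/N$ is tiny. The smoothness of the regression function limits the harm that this can do, and the basic question is how much harm is unavoidable.

Zhao and Wan \cite{zw} studied this question for Lipschitz functions, sub-exponential noise, and a design density bounded above and below on a regular compact subset of $\R^d$. They projected a kernel Huber estimate onto the Lipschitz class. With the best bandwidth, their bounds on the minimax mean squared error $\cR_2^2$ read
\begin{equation}\label{eq:zw}
N^{-\frac2{d+2}}+\epsilon^{\frac{d+2}{d+1}}\ \lesssim\ \cR_2^2\ \lesssim\ \Big(\frac{\ln N}N\Big)^{\frac2{d+2}}+(\epsilon\ln N)^{\frac{d+2}{d+1}} .
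\end{equation}
Their $\ell_\infty$ bounds also differ by logarithms. Moradi et al.\ \cite{moradi} treated univariate second order Sobolev functions, with a polynomial gap between the bounds for large $q$. Li and Neykov \cite{ln} recently considered general star-shaped classes under $\ell_2$ loss, with $\epsilon$ and the design norm known. They proved that the squared error grows by $\epsilon$ when the noise has only a finite variance. Their faster rate for sub-Gaussian noise, sharp up to logarithms, requires the sub-Gaussian norm of differences in the class to be comparable to their $\ell_2$ norm. Narrow bumps violate this condition, so it does not cover H\"older balls under a design with a density. In the fixed design model of Du et al.\ \cite{du} the outliers are spread evenly, and the cost is only $\epsilon^2$. Related contamination rates for density estimation appear in \cite{liugao,uppal}.

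In this paper we find the exact rate, and we examine which assumptions it needs. The contributions are as follows.

Firstly, we prove that the minimax $\ell_p$ risk over a $\beta$-H\"older ball is, within constant factors, the sum of the risk without attack and an explicit modulus of continuity (Theorems \ref{thm:lower} and \ref{thm:upper}). A modulus is the standard lower bound under contamination \cite{cgr}, and the main point is that it is attained. In the setting of \eqref{eq:zw}, the answer depends on whether the law of the noise may vary with the covariate:
\begin{equation}\label{eq:headline}
\cR_2^2\asymp N^{-\frac2{d+2}}+
\begin{cases}
\epsilon^{\frac{d+2}{d+1}}&\text{if the noise is independent of the covariate,}\\[2pt]
\big(\epsilon\ln(e/\epsilon)\big)^{\frac{d+2}{d+1}}&\text{if it may depend on the covariate.}
\end{cases}
\end{equation}
For heavy-tailed noise the two cases can differ by a power of $\epsilon$.

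Secondly, for $\beta\le1$ we remove all assumptions on the design. One estimator is rate optimal for each design distribution on $\R^d$ and each $q$, even in comparison with estimators that know both. The design may be discrete, singular or unbounded. Design dependent rates for clean univariate data were obtained under regularity conditions in \cite{gaiffas,shz}. Our estimator is computed pointwise, at a cost polynomial in $N$ and $d$ when $\beta\le1$. This addresses the computational question raised in \cite{zw}.

Finally, we show that the restriction $\beta\le1$ in the last statement is necessary. For every $\beta>1$ there are designs on three points for which the minimax risk exceeds the clean risk plus the modulus by a power of $N$ (Theorem \ref{thm:counter}). The condition that we impose for $\beta>1$ follows from the design assumptions of \cite{zw}.

\section{Preliminaries}
Let $X_1,\ldots,X_N$ be i.i.d.\ with law $P$ on $\R^d$, and let $\X$ be the support of $P$. The clean labels are
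\[
Y_i=\eta(X_i)+W_i .
\]
The attacker knows everything, including the clean sample and the estimator. It replaces at most $q$ pairs $(X_i,Y_i)$ by arbitrary elements of $\X\times\R$, where $0\le q\le N$. We observe the resulting pairs $(X_i',Y_i')$. Our lower bounds use attacks on labels only, so all results also hold for the label attacks of \cite{zw}.

We use the maximum norm on $\R^d$. Fix $\beta>0$ and put $l=\lceil\beta\rceil-1$. The class $\cH(L)$ consists of the functions $g\in C^l(\R^d)$ with $|\partial^\alpha g|\le L$ for $|\alpha|\le l$, and $|\partial^\alpha g(x)-\partial^\alpha g(y)|\le L\|x-y\|^{\beta-l}$ for $|\alpha|=l$.

The tail of the noise is described by a convex function $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(0)=0$, $\Phi(1)=1$, and $\Phi(t)/t$ is strictly increasing and unbounded. We distinguish two models.
\begin{itemize}
\item \textbf{Model D} (dependent noise). The pairs $(X_i,W_i)$ are independent, $\E[W_i|X_i]=0$ and $\E[\Phi(|W_i|/\sigma)|X_i]\le1$.
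\item \textbf{Model I} (independent noise). In addition, $W_i$ is independent of $X_i$.
\end{itemize}
The $W_i$ need not be identically distributed. Taking $\Phi(t)=t^k$ gives noise with $k>1$ moments. Taking $\Phi(t)=(e^t-1-t)/(e-2)$ gives the sub-exponential class of \cite{zw}, in the sense that each class contains the other after $\sigma$ is doubled.

Write $\|g\|_p=(\int|g|^pdP)^{1/p}$ and $\|g\|_\infty=\sup_\X|g|$. The risk of an estimator is
\[
R_p[\hat\eta]=\Big(\E\sup_{\mathcal A}\|\hat\eta-\eta\|_p^p\Big)^{1/p}\quad(1\le p<\infty),\qquad
R_\infty[\hat\eta]=\E\sup_{\mathcal A}\|\hat\eta-\eta\|_\infty,
\]
where $\mathcal A$ ranges over attacks and expectations are outer expectations if necessary. The minimax risk $\cR_p=\cR_p(N,q)$ is the infimum over $\hat\eta$ of the supremum of $R_p[\hat\eta]$ over $\eta\in\cH(L)$ and the noise laws of the model. Here $P$ is fixed, and the estimators in the infimum may depend on $P$ and $q$.

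For $0<a\le1$, let $T_\Phi(a)\ge1$ be the solution $t$ of $\Phi(t)/t=1/a$, and set
\[
\tau_\Phi(a)=\frac a{T_\Phi(a)},\qquad \kappa_\Phi(a)=a^2\min_{1\le t\le T_\Phi(a)}\frac{\Phi(t)}{t^2}.
\]
With the value $0$ at $0$, both are increasing bijections of $[0,1]$. Roughly, estimating a mean to accuracy $a$ takes $1/\kappa_\Phi(a)$ samples and tolerates a fraction $\tau_\Phi(a)$ of outliers. To treat the two models together, we put
\begin{equation}\label{eq:conv}
\big(T(a),\tau(a),\kappa(a)\big)=
\begin{cases}\big(T_\Phi(a),\tau_\Phi(a),\kappa_\Phi(a)\big)&\text{in Model D},\\ (1,a,a^2)&\text{in Model I}.\end{cases}
\end{equation}
Since $T$ is nonincreasing, for $0<s\le1$ we have
\begin{equation}\label{eq:props}
\tau(sa)\le s\tau(a),\qquad \kappa(sa)\le s^2\kappa(a),\qquad \kappa(a)\le a^2,\qquad \kappa(a)\le\tau(a)\le a .
\end{equation}

\section{The Initial Estimator}
The initial estimator is a family of local fits, one for each dyadic bandwidth.

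\begin{defi}
A \emph{window} of level $j\ge0$ is a cube $S=2^{-j}(v+[-1,2)^d)$ with $v\in\mathbb Z^d$. Its \emph{core} is $2^{-j}(v+[0,1)^d)$, and its \emph{target accuracy} is $a_S=a_j=2^{-j\beta}$. We write $S_j(x)$ for the window of level $j$ whose core contains $x$, and $\cS_j=\{S_j(x):x\in\X\}$.
\end{defi}
Note that $S_{j+1}(x)\subset S_j(x)$ and $\dist(x,S_j(x)^c)\ge2^{-j}$. In particular, $P(S)>0$ for $S\in\cS_j$.

Let $\psi_t(u)=\Clip(u,[-t,t])$, where $\Clip$ is the projection onto an interval. The Huber loss is $\phi_t(u)=2\int_0^u\psi_t$. For a window $S$ of level $j$, define
\begin{equation}\label{eq:initial}
\hat\pi_S\in\underset{\deg\pi\le l}{\arg\min}\sum_{i:X_i'\in S}\phi_{AT(a_j)}\big(Y_i'-\pi(X_i')\big),
\qquad \hat\eta_j(x)=\hat\pi_{S_j(x)}(x).
\end{equation}
The minimum is over polynomials, ties are broken measurably, and $A$ is a constant.

Local polynomial M-estimators are classical, see for example \cite{cl}. Letting the Huber threshold grow in order to control the bias is the idea of adaptive Huber regression \cite{szf}. Here the threshold is matched to the target accuracy of each level, so that it depends on neither $N$ nor $q$. In Model I it is constant. The fit is then biased, but the bias is the same number at every location and level, and we remove it at the end. The analogous fact for the intercept in linear regression is used in \cite{wzzz}.

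\section{Theoretical Analysis}
This section bounds the error of \eqref{eq:initial} and gives the minimax lower bound. The upper bounds use one condition on the design.

\begin{ass}\label{ass:design}
(Design Assumption) There is $\Lambda\ge1$ such that, for all $j\ge0$, all $S\in\cS_j$ and all polynomials $u$ of degree at most $l$,
\[
\sup_{S\cap\X}u^2\le\frac{\Lambda^2}{P(S)}\int_Su^2\,dP .
\]
\end{ass}
If $\beta\le1$, then $u$ is constant, and \emph{every} distribution $P$ satisfies Assumption \ref{ass:design} with $\Lambda=1$. For $\beta>1$ it holds under the design assumptions of \cite{zw}, as shown in Appendix \ref{app:cor}.

Throughout, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $d,\beta,p,L,\sigma,\Phi,\Lambda$, unless stated otherwise. They do not depend on $P$, $N$ or $q$. Given an attack, let $q_S$ be the number of attacked indices with $X_i\in S$ plus the number of attacked indices with $X_i'\in S$.

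\begin{thm}\label{thm:local}
Under Assumption \ref{ass:design}, there are constants $A,C_1,c_1>0$, depending only on $d,\beta,L,\sigma,\Lambda$, with the following property. For each $\eta\in\cH(L)$ and each noise law there is a number $m$, with $m=0$ in Model D and $|m|\le2\sigma$ in Model I, and for each $j$ and $S\in\cS_j$ there is an event $E_S$ determined by the clean sample, such that:

(a) $\Pr(E_S^c\,|\,X_i,W_i)\le C\exp(-cNP(S)\kappa(a_j))$ for every $i$;

(b) on $E_S$, at most $2NP(S)$ of the $X_i$ lie in $S$;

(c) on $E_S$, every attack with $q_S\le c_1NP(S)\tau(a_j)$ leaves $\sup_{S\cap\X}|\hat\pi_S-\eta-m|\le C_1a_j$.
\end{thm}

The proof is in Appendix \ref{app:local}. A fit can thus miss its target for two reasons: the window has too few samples, or the attacker has paid about $NP(S)\tau(a_j)$ samples for it. These correspond to the first two of the following quantities.

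\begin{defi}
Let
\[
j(x)=\min\{j\ge0:NP(S_j(x))\kappa(a_j)\le1\},\qquad
j_\infty=\min\Big\{j\ge0:\sum_{S\in\cS_j}e^{-NP(S)\kappa(a_j)}\ge e^{-1}\Big\}.
\]
The \emph{sampling error} is $s_p=\|a_{j(\cdot)}\|_p$ for $p<\infty$, and $s_\infty=a_{j_\infty}$. The \emph{modulus} and the \emph{location error} are
\[
\omega_p(\epsilon)=\sup\Big\{\|g\|_p:\ g\in\cH(1),\ \int\tau(|g|)\,dP\le\epsilon\Big\},\qquad
\Delta=\kappa_\Phi^{-1}(1/N)+\tau_\Phi^{-1}(\epsilon).
\]
\end{defi}
By \eqref{eq:conv}, $s_p$ and $\omega_p$ do not depend on the tail of the noise in Model I. In Model D the term $\Delta$ is redundant, since there $\Delta\lesssim s_p+\omega_p(\epsilon)$. Scaling $g$ and using \eqref{eq:props} gives
\begin{equation}\label{eq:scale}
\omega_p(t\epsilon)\le t\,\omega_p(\epsilon)\qquad(t\ge1).
\end{equation}

\begin{thm}\label{thm:lower}
In both models, for every $\beta>0$, every $P$, every $p\in[1,\infty]$ and all $0\le q\le N$,
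\[
\cR_p(N,q)\gtrsim s_p+\omega_p(\epsilon)+\Delta .
\]
\end{thm}
The proof is in Appendix \ref{app:lower}, and it does not use Assumption \ref{ass:design}. The term $\omega_p$ comes from a two-point argument, as in \cite{cgr,zw}. In Model D we replace Gaussian labels by three-point laws whose spread varies with $x$, which makes a bump cheaper to hide.

\section{Corrected Regression}
The best level for a point $x$ depends on where the attacker has spent its budget, which we do not know. We do know that two successful consecutive fits differ by $O(a_j)$, and the correction enforces this. Let $J=\lceil(\log_2N)/(2\beta)\rceil$ and $B=2^{\beta+1}\max\{C_1,L+2\sigma\}$. Starting from $g_{-1}=0$, define
\begin{equation}\label{eq:clip}
g_j(x)=\Clip\big(\hat\eta_j(x),[g_{j-1}(x)-Ba_j,\ g_{j-1}(x)+Ba_j]\big),\qquad \hat\eta_c=g_J .
\end{equation}
This is a relative of Lepski's method \cite{lepski} in which the bias is known and the remaining error is unknown. That form has been used to adapt to a global corruption level \cite{jor}. Here it is applied separately at each point.

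In Model D the final estimator is $\hat\eta=\hat\eta_c$. In Model I we recenter:
\begin{equation}\label{eq:recenter}
\hat\eta=\hat\eta_c-\frac1N\sum_{i=1}^N\hat\eta_c(X_i')+\hat\mu .
\end{equation}
Here $\hat\mu$ estimates the mean label. It is the value at $0$ of the Model D estimator, computed from the pairs $(0,Y_i')$ with smoothness $1$ and noise scale $2L+\sigma$.

\begin{thm}\label{thm:upper}
Under Assumption \ref{ass:design}, in both models, for every $p\in[1,\infty]$, all $0\le q\le N$, every $\eta\in\cH(L)$ and every admissible noise law,
\[
R_p[\hat\eta]\lesssim s_p+\omega_p(\epsilon)+\Delta .
\]
Consequently,
\begin{equation}\label{eq:main}
\cR_p(N,q)\asymp s_p+\omega_p(\epsilon)+\Delta\asymp\cR_p(N,0)+\omega_p(\epsilon)+\tau_\Phi^{-1}(\epsilon).
\end{equation}
The estimator does not depend on $p$ or $q$, and it depends on $P$ only through $\Lambda$. For $\beta\le1$ the result holds for every $P$.
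\end{thm}

The proof is in Appendix \ref{app:upper}. The error at $x$ is at most a constant times the target accuracy of the first level that fails at $x$. The largest windows that the attacker has spoiled overlap boundedly, so their total price is $O(q)$. Placing a bump on each of them produces boundedly many competitors in the definition of $\omega_p$, and their sum dominates the attacker's effect pointwise. We never add up costs over all levels, and this is why no logarithm is lost.

\section{Examples}
We first evaluate \eqref{eq:main} for the designs considered in \cite{zw}.

\begin{cor}\label{cor:rates}
Suppose that $\X$ is compact, that $P$ has a density bounded above and below on $\X$, and that every ball of radius $r\le1$ centered in $\X$ meets $\X$ in volume at least a constant times $r^d$. Let $N\ge2$. Put $n=N$ if $p<\infty$ and $n=N/\ln N$ if $p=\infty$, and let
\[
\xi=\frac{\beta+d/p}{\beta+d}.
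\]
For sub-exponential noise let $\rho=\epsilon\ln(e/\epsilon)$. For sub-Gaussian noise, $\Phi(t)=(e^{t^2}-1)/(e-1)$, let $\rho=\epsilon\sqrt{\ln(e/\epsilon)}$. For noise with $k>1$ moments let $\gamma=1-1/k$ and $\bar\gamma=\min\{\gamma,1/2\}$. Then $\cR_p(N,q)$ has the following order, with constants that also depend on the design.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\toprule
Noise&Model D&Model I\\
\midrule
Sub-exponential or sub-Gaussian&$n^{-\frac\beta{2\beta+d}}+\rho^{\xi}$&$n^{-\frac\beta{2\beta+d}}+\epsilon^\xi+\rho$\\
$k$ moments&$n^{-\frac{\beta\bar\gamma}{\beta+d\bar\gamma}}+\epsilon^{\frac{\gamma(\beta+d/p)}{\beta+d\gamma}}+\epsilon^\gamma$&$n^{-\frac\beta{2\beta+d}}+N^{-\bar\gamma}+\epsilon^\xi+\epsilon^\gamma$\\
\bottomrule
\end{tabular}
\end{center}
\end{cor}

The proof is in Appendix \ref{app:cor}. For $q=0$ and finite variance these are Stone's rates \cite{stone}, and the case $k=p=2$ agrees with \cite{ln}. A bounded Lipschitz function on $\X$ extends to $\R^d$ with the same bounds, so the case $\beta=1$, $p=2$ gives \eqref{eq:headline}. In Model I, the first line of \eqref{eq:headline} remains true with $k$ moments exactly when $k\ge2+2/d$. For $\beta=1$ and sub-exponential noise, the $\ell_\infty$ rate is $(\ln N/N)^{1/(d+2)}+\epsilon^{1/(d+1)}$ in Model I, and $\epsilon$ is replaced by $\epsilon\ln(e/\epsilon)$ in Model D.

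\begin{rmk}
The estimator uses $\beta$. When $q$ is unknown and $p>1$ this cannot be avoided, as Liu and Gao \cite{liugao} observed for density estimation. Consider the uniform design on the unit cube, sub-exponential noise in Model I, and $\beta_1<\beta_2$. Suppose that one estimator were rate optimal both for smoothness $\beta_1$ without attack and for smoothness $\beta_2$ with any $q$. The zero function has every smoothness. Hence inequality \eqref{eq:twopoint} below, with $N\to\infty$ and $\epsilon$ fixed, would give $\epsilon^{\xi(\beta_1)}\lesssim\epsilon^{\xi(\beta_2)}+\epsilon\ln(e/\epsilon)$. This is false for small $\epsilon$, since $\xi(\beta_1)<\xi(\beta_2)<1$.
\end{rmk}

It is natural to expect \eqref{eq:main} to hold for all designs at every smoothness. The next example disproves this.

\begin{thm}\label{thm:counter}
Let $\beta>1$, $b=\min\{\beta,2\}$ and $q=\lceil N^{1/3}\rceil$, and let the noise be sub-exponential. For all large $N$ there is a design $P$ on three points such that, in both models,
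\[
\cR_2(N,q)\gtrsim N^{-5/12},\qquad\text{whereas}\qquad \cR_2(N,0)+s_2+\omega_2(\epsilon)+\Delta\lesssim N^{-(4+b)/12}.
\]
The constants do not involve $\Lambda$.
\end{thm}
The proof is in Appendix \ref{app:counter}. The attacker erases the labels at a rare point. We must then extrapolate from two frequent points that are close together, and this amplifies their sampling noise. Neither the clean risk nor the modulus detects this interaction.

\section{Conclusion}
We have obtained the minimax rate of H\"older regression under poisoning attack without logarithmic gaps, together with a pointwise estimator that attains it for unknown $q$. The rate splits into a clean term and an attack term uniformly over all designs if and only if $\beta\le1$. For $\beta>1$ the splitting holds under Assumption \ref{ass:design}. We have not determined the rate for $\beta>1$ when that assumption fails, and we have not optimized the constants, which grow at least exponentially with $d$ in our proofs.

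\appendix
\bigskip
\noindent Appendix \ref{app:impl} concerns computation, and the remaining appendices contain the proofs. After dividing the labels by $\sigma$, we assume that $\sigma=1$.

\section{Implementation of Corrected Estimator}\label{app:impl}
To evaluate $\hat\eta_c$ at a point, we solve $J+1=O(\ln N)$ convex piecewise quadratic problems, each in $\binom{d+l}{l}$ variables, and run \eqref{eq:clip}. No grid is formed. For $\beta\le1$ each problem asks for a zero of a monotone piecewise linear function of one variable. Once the labels are sorted, this takes linear time, so a query costs $O(Nd\ln N)$ arithmetic operations. In Model I, the shift in \eqref{eq:recenter} is computed once, using $N+1$ such queries.

\section{Proof of Theorem \ref{thm:local}: Accuracy of Initial Estimator}\label{app:local}
Since $t\le1+\Phi(t)$ and $\Phi(2)\ge2$, we have $\E[|W_i|\,|X_i]\le2$ and $\Pr(|W_i|\le2\,|X_i)\ge1/2$. The constant $A$ chosen below is at least $4$.

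In Model D let $m=0$. In Model I, the function $\psi_A$ is $1$-Lipschitz, so $\E\psi_A(W_i-2)\le0\le\E\psi_A(W_i+2)$. We may therefore choose $m\in[-2,2]$ with $\sum_i\E\psi_A(W_i-m)=0$. Put $V_i=W_i-m$ and $\eta^*=\eta+m$. Then $\Pr(|V_i|\le4\,|X_i)\ge1/2$.

Fix $S\in\cS_j$, and write $a=a_j$, $n=NP(S)$ and $\psi=\psi_{AT(a)}$. Let $\mathcal U$ be the space of polynomials of degree at most $l$, restricted to $S\cap\X$ and extended by zero. Give it the inner product $P(S)^{-1}\int uv\,dP$. By Assumption \ref{ass:design} this is positive definite, and every unit vector satisfies $|u|\le\Lambda$. Let $e_1,\ldots,e_r$ be an orthonormal basis, so that $r\le\binom{d+l}l$.

\textbf{The event $E_S$.} Let $E_S$ be the event that all the sums
\begin{equation}\label{eq:sums}
\sum_i\one(X_i\in S),\qquad \sum_ie_k(X_i)e_{k'}(X_i)\one(|V_i|\le4),\qquad \sum_i\psi(V_i)e_k(X_i)
\end{equation}
deviate from their means by at most $n$, $n/(4r)$ and $na/\sqrt r$ respectively. Part (b) is immediate.

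The mean of the matrix in \eqref{eq:sums} is at least $n/2$ times the identity. In Model I the sums of the third type have mean zero, by independence and the choice of $m$. In Model D, with $t=AT(a)\ge T(a)$,
\[
|\E[\psi(W_i)|X_i]|\le\E[|W_i|\one(|W_i|>t)|X_i]\le t/\Phi(t)\le a .
\]
Thus $|\E\sum_i\psi(V_i)u(X_i)|\le na$ for unit vectors $u$. It follows that on $E_S$, for every unit vector $u\in\mathcal U$,
\begin{equation}\label{eq:good}
\sum_iu(X_i)^2\one(|V_i|\le4)\ge\frac n4,\qquad \Big|\sum_i\psi(V_i)u(X_i)\Big|\le2na .
\end{equation}

\textbf{Proof of (a).} The sums of the first two types have summands bounded by $\Lambda^2$ and variance at most $\Lambda^2n$. For the third type, \eqref{eq:props} gives $|\psi|\le AT(a)=Aa/\tau(a)\le Aa/\kappa(a)$. In Model D,
\[
\E[\psi(W_i)^2|X_i]\le A^2\,\E[\min\{|W_i|,T(a)\}^2|X_i]\le A^2\Big(1+\max_{1\le t\le T(a)}\frac{t^2}{\Phi(t)}\Big)\le\frac{2A^2a^2}{\kappa(a)} .
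\]
The final bound also holds for $\psi(V_i)^2$ in Model I, where $|\psi|\le A$ and $\kappa(a)=a^2$. So a sum of the third type has summands bounded by $\Lambda Aa/\kappa(a)$ and variance at most $2A^2na^2/\kappa(a)$.

Suppose that $n\kappa(a)$ exceeds a sufficiently large constant. Then in each sum, the centered summand of index $i$ is at most half the permitted deviation. By Bernstein's inequality, the other $N-1$ centered summands add up to more than half the permitted deviation with probability at most $2e^{-cn\kappa(a)}$. They are independent of $(X_i,W_i)$, so a union bound gives (a). If $n\kappa(a)$ is below that constant, then (a) holds trivially for large $C$.

\textbf{Proof of (c).} Let $\pi$ be the Taylor polynomial of $\eta^*$ of degree $l$ at the center of $S$. Then $|\eta^*-\pi|\le C_0a$ on $S$, where $C_0$ depends only on $d,\beta,L$. Set
\[
K=4(\Lambda+2C_0\Lambda+3),\qquad A=4+K\Lambda,\qquad c_1=1/A,\qquad C_1=K\Lambda+C_0 .
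\]
The objective in \eqref{eq:initial} is a convex function on $\mathcal U$. For a unit vector $u$, its derivative along $t\mapsto\pi+tu$ at $t=Ka$ is $-2G$, where
\[
G=\sum_i\psi\big(Y_i'-\pi(X_i')-Kau(X_i')\big)u(X_i').
\]
Restoring the clean sample changes $G$ by at most $q_S\Lambda AT(a)\le\Lambda na$. Replacing $\pi(X_i)$ by $\eta^*(X_i)$ then changes it by at most $2C_0\Lambda na$, by (b). Finally, $\psi$ is nondecreasing and is the identity on $[-4-K\Lambda,4+K\Lambda]$. Hence
\[
\psi\big(V_i-Kau(X_i)\big)u(X_i)\le\psi(V_i)u(X_i)-Ka\,u(X_i)^2\one(|V_i|\le4).
\]
By \eqref{eq:good}, $G\le na(\Lambda+2C_0\Lambda+2-K/4)<0$. The objective is therefore strictly increasing along each such ray beyond $t=Ka$. Every minimizer lies within distance $Ka$ of $\pi$ in $\mathcal U$, and so within $C_1a$ of $\eta^*$ on $S\cap\X$. \qed

\section{Proof of Theorem \ref{thm:lower}: Minimax Lower Bound}\label{app:lower}
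We use three lemmas, which are proved in Appendix \ref{app:lemmas}. The first two are needed again for the upper bound.

\begin{lem}\label{lem:bump}
There are a constant $c_0>0$ and functions $b_S$, indexed by the windows, such that
\[
c_0\dist(x,S^c)^\beta\le b_S(x)\le a_S\one(x\in S),
\]
and $\sum_{S\in\cD}\theta_Sb_S\in\cH(1)$ for every family $\cD$ of disjoint windows and all $\theta_S\in\{0,1\}$.
\end{lem}

\begin{lem}\label{lem:cover}
Every collection $\mathcal W$ of windows has subfamilies $\cD_1,\ldots,\cD_{3^d}$, each consisting of disjoint windows, such that each member of $\mathcal W$ is contained in a member of some $\cD_k$. Moreover, the functions $f_k=\sum_{S\in\cD_k}b_S\in\cH(1)$ satisfy
\begin{equation}\label{eq:dominate}
\sum_kf_k(x)\ge c_0a_j\qquad\text{whenever }S_j(x)\in\mathcal W .
\end{equation}
\end{lem}

The affinity of two laws is $\int\sqrt{d\nu\,d\nu'}$. It is multiplicative over products. We use Le Cam's inequality \cite[Lemma 2.3]{tsybakov}: any test between two equally likely laws errs with probability at least one quarter of their squared affinity.

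\begin{lem}\label{lem:laws}
For $0<a\le1$ there are two families of laws $\nu^a_u$ and $\tilde\nu^a_u$, indexed by $|u|\le a/8$. Each law has mean $u$ and satisfies $\E\Phi(|Y-u|)\le1$. The first family is measurable in $(a,u)$, and
\[
\mathrm{TV}(\nu^a_u,\nu^a_0)\le\tau_\Phi(a)/4,\qquad \text{the affinity of }\tilde\nu_u^a\text{ and }\tilde\nu_0^a\text{ is at least }e^{-\kappa_\Phi(a)/4}.
\]
If $\tau_\Phi(a)$ and $\kappa_\Phi(a)$ are replaced by $a$ and $a^2$, then both families can be taken to be the translates by $u$ of one fixed law.
\end{lem}
We use the first version in Model D and the translates in Model I. The bounds of Lemma \ref{lem:laws} then hold with $\tau$ and $\kappa$ in both models. Put $c_*=\min\{1/8,L\}$.

\textbf{The term $\omega_p$.} Let $g\in\cH(1)$ satisfy $\int\tau(|g|)dP\le\epsilon$. Let $\eta_0=0$ and $\eta_1=c_*g$. Under $\eta_k$, give the label at $x$ the law $\nu^{|g(x)|}_{\eta_k(x)}$. Where $g(x)=0$, use $\nu_0^1$ under both hypotheses. Generate the two samples with the same covariates, and couple their labels maximally. The expected number of differing labels is at most $q/4$. So with probability at least $3/4$, an attack can turn the first sample into the second. The triangle inequality then shows that every estimator satisfies
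\begin{equation}\label{eq:twopoint}
(\text{risk at }\eta_0\text{ with budget }q)+(\text{risk at }\eta_1\text{ without attack})\ge\tfrac34c_*\|g\|_p .
\end{equation}
Taking the supremum over $g$ gives $\cR_p\gtrsim\omega_p(\epsilon)$.

\textbf{The term $\Delta$.} Take the constant functions $0$ and $c_*a$, and use the first version of Lemma \ref{lem:laws}. The label laws do not depend on $x$, so they are admissible in both models. For $a=\tau_\Phi^{-1}(\epsilon)$, the coupling above gives $\cR_p\gtrsim a$. For $a=\kappa_\Phi^{-1}(1/N)$, the two samples built from $\tilde\nu^a$ have affinity at least $e^{-1/4}$, and Le Cam's inequality gives $\cR_p\gtrsim a$.

\textbf{The term $s_p$.} No attack is needed here. Let $\cD$ be a finite family of disjoint windows, let $\theta$ be uniform on $\{0,1\}^{\cD}$, and let $\eta_\theta=c_*\sum_S\theta_Sb_S$. At $x\in S$, give the label the law $\tilde\nu^{a_S}_{\eta_\theta(x)}$. Outside the windows use $\tilde\nu_0^1$.

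Given an estimator $\hat\eta$, choose $\hat\theta_S\in\{0,1\}$ to minimize $\|(\hat\eta-c_*\hat\theta_Sb_S)\one_S\|_p$. If $\hat\theta_S\ne\theta_S$, then
\begin{equation}\label{eq:wrong}
\|(\hat\eta-\eta_\theta)\one_S\|_p\ge c_*\|b_S\|_p/2 .
\end{equation}
Condition on the covariates, and let $N_S$ be the number of them in $S$. The pairs formed by $\theta_S$ and the labels in $S$ are independent over $S$. The posterior of $\theta$ is therefore a product, and the best guess of $\theta$ consists of the best guesses of its coordinates. By Le Cam's inequality, the best guess of $\theta_S$ errs with conditional probability at least $z_S=\frac14e^{-N_S\kappa(a_S)}$. With Jensen's inequality we obtain
\begin{equation}\label{eq:bits}
\Pr(\hat\theta_S\ne\theta_S)\ge\E z_S\ge\tfrac14e^{-NP(S)\kappa(a_S)},\qquad \Pr(\hat\theta=\theta)\le\E\prod_S(1-z_S).
\end{equation}

Let $p<\infty$. Apply Lemma \ref{lem:cover} to the windows with $NP(S)\kappa(a_S)\le1$. For each finite $\cD\subset\cD_k$, \eqref{eq:wrong} and \eqref{eq:bits} give $\cR_p^p\gtrsim\sum_{S\in\cD}\|b_S\|_p^p$. Hence $\cR_p\gtrsim\|f_k\|_p$ for every $k$. By \eqref{eq:dominate}, $\sum_kf_k(x)\ge c_0a_{j(x)}$, and so $\cR_p\gtrsim s_p$.

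Let $p=\infty$ and $j=j_\infty$. Lemma \ref{lem:cover} splits $\cS_j$ into $3^d$ families of disjoint windows. One of them contains a finite $\cD$ with $\sum_{S\in\cD}e^{-NP(S)\kappa(a_j)}\ge3^{-d-1}$. Multinomial counts are negatively associated \cite{jp}. In particular, for nonnegative nondecreasing functions of distinct counts, the mean of the product is at most the product of the means. Thus \eqref{eq:bits} gives
\[
\Pr(\hat\theta=\theta)\le\prod_S(1-\E z_S)\le\exp(-3^{-d-1}/4).
\]
The core of each $S\in\cD$ meets $\X$, so $\|b_S\|_\infty\ge c_0a_j$. Now \eqref{eq:wrong} yields $\cR_\infty\gtrsim s_\infty$. \qed

\section{Proof of Theorem \ref{thm:upper}: Convergence Rate of Corrected Estimator}\label{app:upper}
\begin{lem}\label{lem:clip}
Let $|y|\le L+2$ and $x\in\R^d$. Then $|\hat\eta_c(x)|\le C$, and
\[
|\hat\eta_c(x)-y|\le C\max\big(\{a_J\}\cup\{a_j:\ j\le J,\ |\hat\eta_j(x)-y|>C_1a_j\}\big).
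\]
\end{lem}
Let $\eta^*=\eta+m$, with $m$ from Theorem \ref{thm:local}. Call a window $S\in\cS_j$, $j\le J$, \emph{irregular} if $E_S$ fails. Call it \emph{captured} if $E_S$ holds and $q_S>c_1NP(S)\tau(a_j)$. For $x\in\X$ define
\[
U(x)=\max\big(\{a_J\}\cup\{a_j:S_j(x)\text{ irregular}\}\big),\qquad
Z(x)=\max\big(\{0\}\cup\{a_j:S_j(x)\text{ captured}\}\big).
\]
Theorem \ref{thm:local}(c) and Lemma \ref{lem:clip} give
\begin{equation}\label{eq:pointwise}
|\hat\eta_c-\eta^*|\le C(U+Z)\quad\text{on }\X .
\end{equation}
The function $U$ does not depend on the attack.

\textbf{Bound of $U$ for $p<\infty$.} Since $N\kappa(a_J)\le Na_J^2\le1$, we have $j_\infty\le j(x)\le J$. Let $j=j(x)-1-k\ge0$ with $k\ge0$. The windows at $x$ are nested, so \eqref{eq:props} and the minimality of $j(x)$ give $NP(S_j(x))\kappa(a_j)\ge4^{k\beta}$. By Theorem \ref{thm:local}(a), for every $i$,
\[
\E[U(x)^p\,|X_i,W_i]\le a_{j(x)}^p\Big(1+C\sum_{k\ge0}2^{(k+1)\beta p}e^{-c4^{k\beta}}\Big)\lesssim a_{j(x)}^p .
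\]
There are only countably many windows, so we may also substitute $x=X_i$. Hence
\begin{equation}\label{eq:U}
\E\|U\|_p^p\lesssim s_p^p,\qquad \E\,U(X_i)^p\lesssim s_p^p .
\end{equation}

\textbf{Bound of $U$ for $p=\infty$.} If $j_\infty=0$, then $U\le1=s_\infty$. Otherwise put $j'=j_\infty-1$, and let $j=j'-k\ge0$. For each $S\in\cS_j$, choose $S'\in\cS_{j'}$ whose core lies in the core of $S$. Then $S'\subset S$, and the map $S\mapsto S'$ is injective. If $c4^{k\beta}\ge1$, the minimality of $j_\infty$ gives
\[
\sum_{S\in\cS_j}e^{-cNP(S)\kappa(a_j)}\le\Big(\sum_{S'\in\cS_{j'}}e^{-NP(S')\kappa(a_{j'})}\Big)^{c4^{k\beta}}\le e^{-c4^{k\beta}}.
\]
So some window of level $j$ is irregular with probability at most $Ce^{-c4^{k\beta}}$. For the remaining $k$ this bound is trivial when $C$ is large. Summing over $k$ as before gives $\E\|U\|_\infty\lesssim s_\infty$.

\textbf{Bound of $Z$.} Fix the clean sample and the attack, and apply Lemma \ref{lem:cover} to the captured windows. The members of $\cD_k$ are disjoint, so $\sum_{S\in\cD_k}q_S\le2q$. Therefore
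\begin{equation}\label{eq:budget}
\int\tau(f_k)\,dP\le\sum_{S\in\cD_k}P(S)\tau(a_S)\le2\epsilon/c_1 .
\end{equation}
Since $f_k\in\cH(1)$, \eqref{eq:scale} gives $\|f_k\|_p\lesssim\omega_p(\epsilon)$. By \eqref{eq:dominate}, $Z\le c_0^{-1}\sum_kf_k$. Thus $\|Z\|_p\lesssim\omega_p(\epsilon)$ for every sample and every attack. In Model D we have $\eta^*=\eta$, and \eqref{eq:pointwise} proves
\begin{equation}\label{eq:modelD}
R_p[\hat\eta_c]\lesssim s_p+\omega_p(\epsilon).
\end{equation}

\textbf{Recentering in Model I.} Let $\mu=\int\eta\,dP$. From \eqref{eq:recenter},
\[
\hat\eta-\eta=(\hat\eta_c-\eta^*)-\underbrace{\frac1N\sum_i\big(\hat\eta_c(X_i')-\eta^*(X_i)\big)}_{I_1}+\underbrace{(\hat\mu-\mu)}_{I_2}+\underbrace{\Big(\mu-\frac1N\sum_i\eta(X_i)\Big)}_{I_3}.
\]
The first term contributes $O(s_p+\omega_p(\epsilon))$ by the bounds above. The others are constant in $x$. We bound their moments of order $p$, or of order $1$ if $p=\infty$.

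Since $\hat\eta_c$ is bounded, \eqref{eq:pointwise} gives $|I_1|\lesssim\epsilon+N^{-1}\sum_i(U+Z)(X_i)$. Captured windows satisfy Theorem \ref{thm:local}(b), and $\tau(a)=a$ in this model. So by \eqref{eq:budget},
\[
\frac1N\sum_iZ(X_i)\le\frac1{c_0}\sum_k\sum_{S\in\cD_k}2P(S)a_S\lesssim\epsilon .
\]
The average of the $U(X_i)$ contributes $O(s_p)$. This follows from Jensen's inequality and \eqref{eq:U} if $p<\infty$, and from the bound on $\|U\|_\infty$ otherwise.

For $I_2$, the variables $Y_i-\mu$ are independent and centered, and $|Y_i-\mu|\le2L+|W_i|$. By convexity, $\E\Phi(|Y_i-\mu|/(2L+1))\le1$. The pairs $(0,Y_i)$ thus follow Model D, with constant regression function $\mu$ and a point mass as design. For this design, the sampling error of any finite order is at most $\kappa_\Phi^{-1}(1/N)$, and the modulus is $\tau_\Phi^{-1}(\epsilon)$. By \eqref{eq:modelD}, $I_2$ contributes $O(\Delta)$.

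By Hoeffding's inequality, $I_3$ contributes $O(N^{-1/2})$. Finally, $\epsilon+N^{-1/2}\le\Delta$, because $\tau_\Phi(a)\le a$ and $\kappa_\Phi(a)\le a^2$. This proves the upper bound. The first relation in \eqref{eq:main} follows from Theorem \ref{thm:lower}, and the second follows by applying the first with $q=0$. \qed

\section{Proof of Corollary \ref{cor:rates}: Explicit Rates}\label{app:cor}
\textbf{The design.} Each $S\in\cS_j$ contains an open ball of radius $2^{-j}$ centered in $\X$. Hence $\X$ occupies a fixed fraction of the volume of $S$, and $P(S)\asymp2^{-jd}$. Also $|\cS_j|\asymp2^{jd}$, since $\X$ is bounded and the cores carry total mass one.

The polynomials of degree at most $l$ with supremum norm $1$ on the unit cube form a compact set, and each has a null zero set. So the volume of $\{|u|\le\delta\}$ in the cube tends to zero with $\delta$, uniformly in $u$. After rescaling, $|u|\gtrsim\sup_S|u|$ on at least half the volume of $S\cap\X$. This verifies Assumption \ref{ass:design}.

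\textbf{The noise.} For $k$ moments, $\tau_\Phi(a)=a^{1/\gamma}$ and $\kappa_\Phi(a)=a^{1/\bar\gamma}$. For sub-exponential and sub-Gaussian noise, $\kappa_\Phi(a)=a^2$, while $T_\Phi(a)\asymp\ln(e/a)$ and $T_\Phi(a)\asymp\sqrt{\ln(e/a)}$ respectively. In these two cases $\tau_\Phi^{-1}(\epsilon)\asymp\rho$. This determines $\Delta$.

\textbf{The sampling error.} In every case $\kappa(a)=a^t$ for some $t\ge2$. For $S\in\cS_j$ we have $NP(S)\kappa(a_j)\asymp y_j:=Na_j^{t+d/\beta}$. So $s_p\asymp N^{-1/(t+d/\beta)}$ for $p<\infty$. The sum defining $j_\infty$ lies between $c2^{jd}e^{-Cy_j}$ and $C2^{jd}e^{-cy_j}$. For large $N$, it is below $e^{-1}$ when $y_j\ge C'\ln N$, and above $e^{-1}$ when $y_j\le c'\ln N$, for suitable constants $C'$ and $c'$. Hence $s_\infty\asymp(N/\ln N)^{-1/(t+d/\beta)}$.

\textbf{The modulus.} Since $\omega_p(0)=0$, assume $\epsilon>0$. Let $a_-=\tau^{-1}(\epsilon)$, and let $a_+\in[a_-,1]$ solve $a_+^{d/\beta}\tau(a_+)=\epsilon$. We claim that
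\begin{equation}\label{eq:modulus}
\omega_p(\epsilon)\asymp a_-+a_+^{1+d/(\beta p)} .
\end{equation}
For the lower bound, take the constant function $a_-$. Take also a bump $b_S$ with $S\in\cS_j$, where $j$ is the first level with $a_j\le a_+$. Then $\int\tau(b_S)dP\lesssim\epsilon$ and $\|b_S\|_p\gtrsim a_+^{1+d/(\beta p)}$, and \eqref{eq:scale} applies.

For the upper bound, let $g$ be admissible in the definition of $\omega_p(\epsilon)$. Let $x\in\X$ and $a=|g(x)|>0$, and let $\pi$ be the Taylor polynomial of $g$ of degree $l$ at $x$. Choose $j$ with $a_j\asymp a$ such that $|g-\pi|\le a/(4\Lambda)$ on $S=S_j(x)$. Put $M=\sup_{S\cap\X}|\pi|\ge a$. By Assumption \ref{ass:design}, $|\pi|\ge M/(2\Lambda)$ on a subset of $S$ of mass at least $3P(S)/(4\Lambda^2)$. On that subset $|g|\ge a/(4\Lambda)$. Hence $a^{d/\beta}\tau(a/(4\Lambda))\lesssim\epsilon$, and \eqref{eq:props} gives $\|g\|_\infty\le Ca_+$. This proves \eqref{eq:modulus} for $p=\infty$. For $p<\infty$, separating the set where $|g|\le a_-$ gives
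\[
\|g\|_p^p\le a_-^p+\epsilon\sup_{a_-\le a\le\min\{Ca_+,1\}}\frac{a^p}{\tau(a)} .
\]
In each case considered, $a^p/\tau(a)$ is within constant factors of a monotone function. So the supremum is of the order of the larger endpoint value, and $\|g\|_p^p\lesssim a_-^p+a_+^{p+d/\beta}$. This proves \eqref{eq:modulus}.

In Model I, $a_+=\epsilon^{\beta/(\beta+d)}$. In Model D, $a_+\asymp\rho^{\beta/(\beta+d)}$ for the two light tails, and $a_+=\epsilon^{\beta\gamma/(\beta+d\gamma)}$ for $k$ moments. Substituting in \eqref{eq:main} gives the table. \qed

\section{Proof of Theorem \ref{thm:counter}: Failure of the Formula for $\beta>1$}\label{app:counter}
We take $d=1$. For larger $d$, place the same points on a coordinate axis. Let $w=N^{-1/2}$ and $z=N^{-1/12}$, and note that $\epsilon\asymp N^{-2/3}$. Let $P$ put mass $\epsilon/4$ at $z$, and split the remaining mass equally between $0$ and $w$.

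\textbf{The clean risk.} At each of the three points $x$, use the average label clipped to $[-L,L]$, or $0$ if there are no samples. Its mean squared error is $O(1/(NP\{x\}))$, so $\cR_2(N,0)\lesssim N^{-1/2}$. Theorem \ref{thm:lower} then gives $s_2\lesssim N^{-1/2}$. Also $\Delta\lesssim N^{-1/2}$.

\textbf{The modulus.} In both models, an admissible $g$ satisfies $\int\tau_\Phi(|g|)dP\le\epsilon$. So $|g(0)|+|g(w)|\lesssim\epsilon\ln N$, and $|g'|\lesssim\epsilon\ln N/w$ at some point of $(0,w)$. The derivative $g'$ is H\"older of order $b-1$ with constant $1$. Hence
\[
|g(z)|\lesssim\epsilon\ln N+\frac{z\epsilon\ln N}w+z^b\lesssim N^{-b/12},\qquad
\omega_2(\epsilon)\lesssim\epsilon\ln N+\sqrt\epsilon\,N^{-b/12}\lesssim N^{-(4+b)/12}.
\]
Since $b\le2$, this proves the second assertion.

\textbf{The risk under attack.} Let $\eta_0=0$ and $\eta_1(x)=\frac12c_*\sin x$, with $c_*$ as in Appendix \ref{app:lower}. Both lie in $\cH(L)$. Use the translation family of Lemma \ref{lem:laws} for the labels. With probability at least $3/4$, at most $q$ covariates equal $z$, and the attacker then sets all their labels to zero. At the other two points the functions differ by at most $w/8$. Given such covariates, the two laws of the observed labels therefore have affinity at least $e^{-Nw^2/4}=e^{-1/4}$. Le Cam's inequality gives
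\[
\cR_2(N,q)\gtrsim\|\eta_1-\eta_0\|_2\gtrsim\sqrt\epsilon\,z\asymp N^{-5/12}.
\]
\qed

\section{Proof of Lemmas}\label{app:lemmas}
\subsection{Proof of Lemma \ref{lem:bump}}
For $x$ in the interior of $S$, let $t_1,\ldots,t_{2d}$ be its distances to the faces of $S$. Let $\delta=\min_kt_k=\dist(x,S^c)$ and $F=\sum_k1/t_k$, so that $1/\delta\le F\le2d/\delta$. Define $b_S=cF^{-\beta}$ in the interior of $S$, and $b_S=0$ elsewhere. At level $j$ we have $\delta\le\frac32\,2^{-j}$, so the two-sided bound holds for small $c$.

By induction, $\partial^\alpha F^{-\beta}$ is a linear combination of terms $F^{-\beta-s}$ times a product of $s+|\alpha|$ factors $1/t_k$, with $0\le s\le|\alpha|$. Hence $|\partial^\alpha b_S|\le Cc\,\delta^{\beta-|\alpha|}$ for $|\alpha|\le l+1$.

Now let $g=\sum_S\theta_Sb_S$. Let $O$ be the union of the interiors of the windows in $\cD$, and let $\delta(x)=\dist(x,O^c)$. As the windows are disjoint, this agrees with the previous $\delta$ inside each of them. Thus $g$ vanishes off $O$ and satisfies the same derivative bounds on $O$. Since $\beta>l$, induction on $|\alpha|$ shows that the derivatives of order at most $l$ exist everywhere, are continuous, vanish off $O$, and are bounded by $Cc$.

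Let $|\alpha|=l$. If $0<\|x-y\|\le\delta(x)/2$, the mean value theorem gives
\[
|\partial^\alpha g(x)-\partial^\alpha g(y)|\le Cc\,\delta(x)^{\beta-l-1}\|x-y\|\le Cc\|x-y\|^{\beta-l}.
\]
If $\|x-y\|>\delta(x)/2$, then $\delta(x),\delta(y)\le3\|x-y\|$, and the same final bound follows by estimating the two terms separately. For small $c$ we conclude that $g\in\cH(1)$. \qed

\subsection{Proof of Lemma \ref{lem:cover}}
This is the three lattice argument of harmonic analysis \cite{lerner}. Write a window as $2^{-j}(v+[0,3)^d)$ with $v\in\mathbb Z^d$, and assign it the class $(-1)^jv$ modulo $3$. The windows of one class and one level tile $\R^d$. Halving all sides of a window produces the windows of level $j+1$ with corner vectors in $2v+\{0,3\}^d$. These have the same class, since $2v\equiv-v$ modulo $3$. So two windows of the same class are nested or disjoint.

Let $\cD_k$ consist of the maximal windows among the members of $\mathcal W$ of class $k$. These are disjoint. Since levels are nonnegative, each member of $\mathcal W$ lies in one of them. If $S_j(x)\subset S\in\cD_k$, then $\dist(x,S^c)\ge2^{-j}$, and Lemma \ref{lem:bump} gives $f_k(x)\ge c_0a_j$. \qed

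\subsection{Proof of Lemma \ref{lem:laws}}
Let $1\le t\le T_\Phi(a)$ and $|u|\le a/8$. Consider the law with mass $1/(2\Phi(t))\pm2u/t$ at $\pm t/4$, and the remaining mass at $0$. The masses are nonnegative because $a\le t/\Phi(t)$, and the mean is $u$. We have $|Y-u|\le t/2$ when $Y\ne0$, and $|Y-u|\le1/8$ when $Y=0$. By convexity,
\[
\E\Phi(|Y-u|)\le\Phi(t/2)/\Phi(t)+\Phi(1/8)\le1 .
\]
The total variation distance from the law with $u=0$ is $2|u|/t$. The choice $t=T_\Phi(a)$ gives $\nu_u^a$.

The $\chi^2$ divergence from the law with $u=0$ is $16u^2\Phi(t)/t^2$. Choose $t$ to attain the minimum in the definition of $\kappa_\Phi(a)$. The divergence is then at most $\kappa_\Phi(a)/4$, and it bounds the squared Hellinger distance $H^2$. The affinity is $1-H^2/2\ge1-\kappa_\Phi(a)/8\ge e^{-\kappa_\Phi(a)/4}$. This gives $\tilde\nu_u^a$.

For the last statement, use the translates of the density $f(y)=\cos^2(\pi y/2)\one(|y|\le1)$. The noise is centered and bounded by $1$, so it is admissible. Moreover,
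\[
\mathrm{TV}\le\frac{|u|}2\int|f'|=|u|\le\frac a4,\qquad
H^2\le u^2\int\big((\sqrt f)'\big)^2=\frac{\pi^2u^2}4\le\frac{a^2}4 ,
\]
and the bound on the affinity follows as before. \qed

\subsection{Proof of Lemma \ref{lem:clip}}
Clearly $|\hat\eta_c(x)|\le B\sum_ja_j\le C$. Let $k$ be the first level $j\le J$ with $|\hat\eta_j(x)-y|>C_1a_j$, and let $k=J+1$ if there is none. Put $D=\max\{C_1,L+2\}$, so that $B=2^{\beta+1}D$. If $k\ge1$, then $|\hat\eta_0(x)|\le2D\le B$. For $1\le j<k$,
\[
|\hat\eta_j(x)-\hat\eta_{j-1}(x)|\le D(1+2^\beta)a_j\le Ba_j .
\]
So no clipping occurs before level $k$, and $|g_{k-1}(x)-y|\le2^\beta Da_k$. This inequality also holds for $k=0$, where $g_{-1}=0$. The remaining steps move the estimate by at most $B\sum_{j\ge k}a_j\le Ca_k$. \qed

\end{document}
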